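\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times,indentfirst,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RP}{\mathrm{RP}}

\begin{document}

\title{The Uniqueness of Random Priority on Restricted Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent
Under unrestricted preferences, random priority is the only fair and efficient assignment rule once strategy-proofness is strengthened to obvious strategy-proofness or to probabilistic monotonicity. Restricting preferences admits new rules, and we ask when uniqueness survives. Call a domain \emph{choice-connected} if the preferences that make any given choice from any given menu are linked by adjacent swaps. We prove that ex post efficiency, equal treatment of equals and pairwise responsiveness characterize random priority in every market if and only if the domain is choice-connected. On these domains, with arbitrary capacities, random priority is also the only ex post efficient, obviously strategy-proof rule that treats equals equally. Moreover, every efficient rule that is obviously strategy-proof, or strategy-proof and non-bossy, becomes random priority when roles are drawn at random. The results cover preferences that are single-peaked on a line or a tree, single-dipped preferences, and generic Euclidean preferences.
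\end{abstract}

\section{Introduction}

Random priority orders agents by a uniform lottery and lets them choose objects in turn. It has proved remarkably hard to find a different lottery with equally good properties. \citet{K1996} and \citet{AS1998} showed that top trading cycles from random endowments generates the same distribution over allocations. After extensions by \citet{PS2011} and \citet{C2014}, \citet{B2020} showed that randomizing roles in \emph{any} efficient, strategy-proof and non-bossy rule does so too.

Strategy-proofness, efficiency and equal treatment do not suffice to single out random priority in general \citep{E2014,BE2025}, but two strengthenings do. \citet{PT2024} characterize it by symmetry, efficiency and obvious strategy-proofness. \citet{Ba2025} characterizes it by equal treatment of equals, ex post efficiency and probabilistic monotonicity, allows multiple copies of objects, and shows that monotonicity can be weakened to the pairwise responsiveness axiom of \citet{G1977}. Most recently, \citet{MNO2026} study simple mechanisms together with efficiency and equal treatment. All these papers admit every strict ranking of the objects.

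Restricting preferences changes the problem, because it removes incentive constraints. When preferences are single-peaked, the Crawler of \citet{B2019} is efficient, individually rational and obviously strategy-proof, a combination that is unattainable on the unrestricted domain. Further exchange rules for single-peaked preferences have been found by \citet{HT2024} and \citet{LZ2025}, among others. \citet{TH2022} proved that the Crawler from random endowments equals random priority, and observed that this does not follow from the earlier equivalences.

Two questions remain. First, is the theorem of Tamura and Hosseini special to the Crawler, or do all well-behaved rules for single-peaked preferences produce the same lottery? Second, which feature of a domain makes random priority unique? The existing arguments do not answer either. Those of \citet{B2020} and \citet{PT2024} rest on structural descriptions of the admissible mechanisms under unrestricted preferences. That of \citet{Ba2025} moves an arbitrary object to the bottom of agents' rankings, whereas single-peaked preferences can rank only two objects last.

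We answer both questions using one condition on domains and one axiom. A domain is \emph{choice-connected} if any two preferences that choose the same object from a menu are linked by adjacent swaps that stay in the domain and never change this choice. A rule is \emph{weakly pairwise responsive} if swaps that do not involve the objects assigned to a group have no joint effect on the probability of that assignment. We obtain three results.

First, Theorem~\ref{thm:domain} identifies the domains on which random priority is unique. Ex post efficiency, equal treatment of equals and pairwise responsiveness characterize it in every market if and only if the domain is choice-connected. The same is true with the weak axiom.

Second, Theorem~\ref{thm:osp} shows that obvious strategy-proofness implies weak pairwise responsiveness on every domain. The weak axiom is thus a common consequence of the two logically independent requirements used by \citet{PT2024} and \citet{Ba2025}.

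Third, Theorem~\ref{thm:equivalence} extends the theorems of Bade, of Pycia and Troyan, and of Basteck to every choice-connected domain, with arbitrary capacities. In particular, under single-peaked preferences, \emph{every} efficient exchange rule that is obviously strategy-proof, or strategy-proof and non-bossy, equals random priority when started from random endowments. The proofs need no description of these rules. They also apply to the unrestricted domain, for which we make no claim of priority.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:axioms} states the responsiveness axioms. Section~\ref{sec:domain} characterizes the domains, Section~\ref{sec:equivalence} turns to incentives, and Section~\ref{sec:conclusion} closes. The Appendix contains the proofs.

\section{Model and Preliminaries}\label{sec:model}

Fix a finite set $O$ of objects. A \textbf{preference} is a strict linear order on $O$, and a \textbf{domain} $\D$ is a nonempty set of preferences. Two preferences are \textbf{adjacent} if they disagree on exactly one pair $\{a,b\}$. The objects $a$ and $b$ are then ranked consecutively in both, and we say that the \textbf{swap} between the two preferences \textbf{involves} $a$ and $b$. A swap that does not involve $c$ leaves unchanged the set of objects ranked above $c$. A set of preferences is \textbf{connected} if any two of its members are joined by a path of adjacent preferences within the set.

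A \textbf{market} consists of a set of agents $N=\{1,\dots,n\}$ and integer capacities $q_a\geq 0$ with $\sum_{a\in O}q_a\geq n$. An outside option is an object of capacity $n$, and an object of capacity zero is not on offer. The \textbf{house allocation market} has $n=|O|$ and unit capacities. An \textbf{allocation} is a list $x\in O^N$ that gives each object $a$ to at most $q_a$ agents. It is \textbf{efficient} at a profile $P\in\D^N$ if no allocation makes some agent better off and none worse off.

A \textbf{rule} $f$ selects an allocation at each $P\in\D^N$, and is efficient if it always selects an efficient one. It is \textbf{strategy-proof} if each agent $i$ weakly prefers $f_i(P)$ to $f_i(P_i',P_{-i})$ according to $P_i$, for all $P$ and $P_i'\in\D$. It is \textbf{non-bossy} if $f_i(P)=f_i(P_i',P_{-i})$ implies $f(P)=f(P_i',P_{-i})$.

A \textbf{random rule} $\varphi$ selects a lottery over allocations at each profile. We write $\varphi_x(P)$ for the probability of $x$, set $\varphi_x(P)=0$ if $x\in O^N$ is not an allocation, and regard rules as degenerate random rules. A random rule is \textbf{ex post efficient} if $\varphi_x(P)>0$ only when $x$ is efficient at $P$. It satisfies \textbf{equal treatment of equals (ETE)} if $\varphi_x(P)=\varphi_y(P)$ whenever $y$ arises from $x$ by exchanging the objects of two agents with the same preference at $P$.\footnote{This is the definition of \citet{Ba2025}. It concerns the lottery over allocations at a single profile, and is implied by symmetry (anonymity).}

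\subsection{Obvious Strategy-Proofness}

A game form is a finite tree of histories, with one agent moving at each non-terminal history and an allocation attached to each terminal one. For a strategy $s_i$ and a history $h$, let $X_i(h,s_i)$ be the set of objects that agent $i$ can receive when play continues from $h$, she follows $s_i$, and the others play arbitrarily. A history is \emph{consistent} with $s_i$ if all earlier moves of $i$ along it follow $s_i$.

Following \citet{L2017}, $s_i$ is \textbf{obviously dominant} at $P_i$ if the following holds for every strategy $s_i'$. At each history $h$ that is consistent with both strategies and at which they prescribe different actions, $P_i$ ranks every object in $X_i(h,s_i)$ weakly above every object in $X_i(h,s_i')$.

\begin{definition}
A rule $f$ is \textbf{obviously strategy-proof (OSP)} if there are a game form and, for each $i\in N$ and $P_i\in\D$, a strategy that is obviously dominant at $P_i$, such that these strategies lead to $f(P)$ at each profile $P$. A random rule is OSP if it is a lottery, independent of the profile, over OSP rules.\footnote{Games with chance moves and imperfect information add nothing. Fixing the chance moves and making the history public only shrinks the sets being compared; see \citet{AG2018}.}
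\end{definition}

\subsection{Random Priority and Symmetrization}

Given an order of the agents, the \textbf{serial dictatorship} lets each in turn take her favorite among the objects with a unit left. It is efficient, OSP and non-bossy. \textbf{Random priority}, denoted $\RP$, is the uniform lottery over the $n!$ serial dictatorships.

For a rule $f$ and a permutation $\sigma$ of $N$, let $f^\sigma$ be the rule in which agent $\sigma(j)$ plays role $j$, so that $f^\sigma_{\sigma(j)}(P)=f_j(P_{\sigma(1)},\dots,P_{\sigma(n)})$. The \textbf{symmetrization} of $f$ is the uniform lottery over the rules $f^\sigma$. It satisfies ETE, because composing $\sigma$ with the transposition of two agents with the same preference only exchanges their objects. Random priority is the symmetrization of any serial dictatorship.

\section{Responsiveness}\label{sec:axioms}

\citet{Ba2025} calls $\varphi$ \textbf{probabilistically monotonic} if $\varphi_x(P')\geq\varphi_x(P)$ whenever, for each $i$, every object ranked above $x_i$ by $P_i'$ is also ranked above $x_i$ by $P_i$. Random priority has this property, since each serial dictatorship does. Applying it in both directions across a swap gives the next axiom, which he adapts from \citet{G1977}.

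\begin{definition}
A random rule $\varphi$ satisfies \textbf{pairwise responsiveness (PR)} if $\varphi_x(P_i',P_{-i})=\varphi_x(P)$ whenever $P_i'\in\D$ is adjacent to $P_i$ and the swap does not involve $x_i$.
\end{definition}

OSP rules may violate PR. For instance, the first agent to choose may determine who chooses second by the way she ranks objects that she does not take. We therefore introduce a weaker axiom, which looks only at the objects of the agents who swap.

\begin{definition}\label{def:WPR}
A random rule $\varphi$ satisfies \textbf{weak pairwise responsiveness (WPR)} if the following holds for every profile $P$, nonempty group $S\subseteq N$ and list $x_S\in O^S$. If, for each $i\in S$, the preference $P_i'\in\D$ is adjacent to $P_i$ by a swap that does not involve $x_i$, then
\begin{equation}\label{eq:WPR}
\sum_{T\subseteq S}(-1)^{|T|}\sum_{y:\,y_S=x_S}\varphi_y(P_T',P_{-T})=0 .
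\end{equation}
\end{definition}

For a single agent, \eqref{eq:WPR} says that swapping two objects does not change her chance of receiving a third. For two agents, one agent's swap may change the probability that they jointly receive $x_S$, but the change must not depend on whether the other has swapped. Under PR the inner sum in \eqref{eq:WPR} does not depend on $T$. Hence
\[
\text{probabilistic monotonicity}\ \Rightarrow\ \text{PR}\ \Rightarrow\ \text{WPR}.
\]
All three axioms are preserved by taking lotteries and by permuting roles.

\section{The Domains of Uniqueness}\label{sec:domain}

For a \textbf{menu} $M\subseteq O$ and $a\in M$, let $\D(a,M)$ be the set of preferences in $\D$ whose favorite object in $M$ is $a$.

\begin{definition}
A domain $\D$ is \textbf{choice-connected} if $\D(a,M)$ is connected, or empty, for every menu $M$ with $|M|\geq2$ and every $a\in M$.
\end{definition}

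The condition is related to those in the literature on local incentive constraints. It is implied by the non-restoration condition of \citet{S2013}, under which any two preferences are joined by a path in $\D$ that swaps no pair twice.\footnote{It is also implied by Property L of \citet{KRSYZ2021}. That property supplies, for each object $a$, a path that never swaps $a$ twice with an object initially ranked below it.} It therefore holds on many familiar domains.

\begin{proposition}\label{prop:domains}
Each of the following domains is choice-connected:
\begin{itemize}
\item[\rm(i)] all preferences that extend a given partial order, including the unrestricted domain;
\item[\rm(ii)] all preferences that are single-peaked on a given line or tree;
\item[\rm(iii)] all preferences that are single-dipped on a given line or tree;
\item[\rm(iv)] any single-crossing sequence in which consecutive preferences are adjacent;
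\item[\rm(v)] all strict preferences given by distance from an ideal point in $\mathbb{R}^d$, when the objects are fixed distinct points and distinct pairs of objects have distinct bisectors.
\end{itemize}
\end{proposition}

Call $\D$ \textbf{minimally rich} if every object is ranked first by some preference in $\D$.

\begin{theorem}\label{thm:domain}
For any domain $\D$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\D$ is choice-connected.
\item[\rm(ii)] In every market, $\RP$ is the only random rule satisfying ex post efficiency, ETE and WPR.
\item[\rm(iii)] In every market, $\RP$ is the only random rule satisfying ex post efficiency, ETE and PR.
\end{itemize}
If $\D$ is minimally rich, they are also equivalent to uniqueness, as in {\rm(ii)} or {\rm(iii)}, in the house allocation market alone.
\end{theorem}

Appendix~\ref{app:domain} proves the theorem. The main ideas are as follows.

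For necessity, suppose $\D(a,M)$ falls into two parts with no swap between them. When two agents compete for $a$ from the menu $M$, we can favor the first part over the second. No swap detects this, except one that changes the agent's choice from $M$.

For sufficiency, we study the difference between a candidate rule and $\RP$, as \citet{Ba2025} does. This difference sums to zero at each profile, so it also sums to zero when each agent is given a \emph{signed} combination of preferences. We construct such combinations by following a serial dictatorship forward. Each time an object $a$ runs out, choice-connectedness lets us continue with any preference in $\D(a,M)$ without altering anything that has happened so far. This freedom isolates one allocation, up to exchanges that ETE renders irrelevant, and so the difference must vanish there. An induction over groups of agents then weakens PR to WPR.

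\section{Incentives and Equivalence}\label{sec:equivalence}

We next connect responsiveness to incentives. No condition on the domain is needed here.

\begin{theorem}\label{thm:osp}
On every domain and in every market, each OSP random rule satisfies WPR.
\end{theorem}

The reason is that an OSP game can ask an agent to reveal an irrelevant swap only once her own object is settled. So when the last member of a group reveals hers, the group's assignment can no longer change, and the terms of \eqref{eq:WPR} cancel in pairs. Combining the two theorems gives our main application.

\begin{theorem}\label{thm:equivalence}
Let $\D$ be choice-connected, and fix any market.
\begin{itemize}
\item[\rm(i)] $\RP$ is the only ex post efficient OSP random rule satisfying ETE. It is also the only ex post efficient, probabilistically monotonic random rule satisfying ETE.
\item[\rm(ii)] If an efficient rule is OSP, or is strategy-proof and non-bossy, then its symmetrization is $\RP$.
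\end{itemize}
\end{theorem}

An \emph{exchange rule} is a rule for the house allocation market in which role $j$ owns object $o_j$. Its symmetrization draws the endowments uniformly at random and then lets the agents trade.

\begin{corollary}
On the single-peaked domain, every efficient exchange rule that is OSP, or is strategy-proof and non-bossy, coincides with $\RP$ when run from random endowments.
\end{corollary}

For the Crawler, this is Theorem~3 of \citet{TH2022}. The corollary also covers the group strategy-proof neighborhood mechanisms of \citet{HT2024} and the OSP Designator of \citet{LZ2025}. These rules differ once endowments are fixed, but all of them induce the same lottery over allocations beforehand.

Theorem~\ref{thm:equivalence} does not extend to all connected, minimally rich domains. The domain and the rule below are from Example~1 of \citet{LZ2025}, who show that the rule is efficient and OSP. We observe that its symmetrization differs from $\RP$.

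\begin{example}\label{ex:five}\rm
Consider the house allocation market with three objects, and write $132$ for the preference that ranks $o_1,o_3,o_2$ in this order. Let
\[
\D=\{132,\ 123,\ 213,\ 231,\ 321\}.
\]
Consecutive preferences in this list are adjacent, and every object can be ranked first. However, $\D(o_3,\{o_2,o_3\})=\{132,321\}$ is not connected. Let the three agents have preferences $321$, $132$ and $123$. The first receives $o_3$ with probability $5/6$ under $\RP$, but with probability $2/3$ under the Crawler from random endowments. Appendix~\ref{app:example} gives the details.\hfill$\Box$
\end{example}

\section{Conclusion}\label{sec:conclusion}

Preference restrictions can greatly enlarge the set of efficient rules with strong incentive properties. On choice-connected domains, this enlargement disappears as soon as equals must be treated equally: only random priority remains. Choice-connectedness is exactly the condition needed for the characterizations by PR and WPR.

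For obvious strategy-proofness and probabilistic monotonicity, we have shown that choice-connectedness is sufficient, and Example~\ref{ex:five} shows that for the former it cannot be replaced by connectedness. We have not shown that it is necessary for either, since the rule constructed in the necessity proof need not be strategy-proof. The exact domains for these two requirements are left open.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:domain}}\label{app:domain}

Random priority is ex post efficient and satisfies ETE and PR. Since PR implies WPR, (ii) implies (iii). It remains to prove that (i) implies (ii), and that uniqueness under PR fails when (i) fails.

\medskip\noindent
\textbf{Sufficiency}. Let $\D$ be choice-connected. The first lemma is standard; see \citet{AS1998} for unit capacities.

\begin{lemma}\label{lem:order}
If $x$ is efficient at $P$, the agents can be ordered so that, for each agent $i$, all units of every object that $i$ prefers to $x_i$ are assigned by $x$ to her predecessors.
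\end{lemma}

\begin{proof}
Suppose some agents have been ordered, and let $M$ be the set of objects that they do not exhaust under $x$. It suffices to find a remaining agent $i$ whose favorite in $M$ is $x_i$. If there is none, each remaining agent prefers her favorite in $M$ to her own object. If one of these favorites has an unassigned unit, giving it to the agent is a Pareto improvement. Otherwise each is held by a remaining agent, and trading along a cycle is a Pareto improvement.
\end{proof}

We now introduce notation. For $a\in O$, join two adjacent preferences in $\D$ if their swap does not involve $a$. A \textbf{cell} $\gamma$ is a connected component of this graph together with its \textbf{label} $a$. Cells with different labels are distinct even if they contain the same preferences. All preferences in $\gamma$ rank the same set of objects above the label, and we denote this set by $U(\gamma)$. Let $[a,t]$ be the cell with label $a$ that contains the preference $t$.

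A cell is \textbf{available} for a nonempty menu $M$ if its label is in $M$ and $U(\gamma)\cap M=\emptyset$. Each $t\in\D$ lies in exactly one available cell, namely the one labeled by its favorite in $M$.

For $z\in\mathbb{R}^{\D}$, write $z(\gamma)=\sum_{t\in\gamma}z(t)$. Let $\delta_t\in\mathbb{R}^{\D}$ be the unit vector at $t$. The next lemma is the only place where choice-connectedness is used.

\begin{lemma}\label{lem:graft}
Let $|M|\geq2$, $a\in M$ and $t,t'\in\D(a,M)$. There is $w\in\mathbb{R}^{\D}$ such that
\begin{itemize}
\item[\rm(a)] $w(\gamma)=\delta_{t'}(\gamma)-\delta_t(\gamma)$ for every cell $\gamma$ with label in $M\setminus\{a\}$, and
\item[\rm(b)] $w(\gamma)=0$ for every cell $\gamma$ with $a\notin U(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a path $t=t^0,t^1,\dots,t^k=t'$ of adjacent preferences in $\D(a,M)$. Let $J$ be the set of indices $j$ such that the swap from $t^{j-1}$ to $t^j$ involves an object of $M\setminus\{a\}$, and put
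\[
w=\sum_{j\in J}(\delta_{t^j}-\delta_{t^{j-1}}).
\]
A swap that does not involve the label of $\gamma$ joins two preferences that are both in $\gamma$ or both outside it. If the label is in $M\setminus\{a\}$, we may thus add the terms with $j\notin J$ without changing $w(\gamma)$. The sum then telescopes, which gives (a).

For (b), let $e$ be the label of $\gamma$ and let $j\in J$. If the $j$th swap does not involve $e$, its term vanishes on $\gamma$. Suppose it involves $e$. One of the two swapped objects is in $M\setminus\{a\}$, so it is ranked below $a$ in both $t^{j-1}$ and $t^j$. Hence the other swapped object is not $a$. As the two are consecutive, both are ranked below $a$ in both preferences. In particular $e$ is, so neither preference lies in $\gamma$, and the term vanishes again.
\end{proof}

A \textbf{configuration} is a list $c=(c_i)_{i\in N}$ of cells, and we say that agent $i$ \emph{holds} $c_i$. For $x\in O^N$ and $P\in\D^N$, let $[x,P]=([x_i,P_i])_{i\in N}$. Every configuration has this form.

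\begin{lemma}\label{lem:key}
Fix any market with at least one agent. Let $g$ be a real function on configurations such that
\begin{itemize}
\item[\rm(a)] $g([x,P])=0$ unless $x$ is an allocation that is efficient at $P$,
\item[\rm(b)] $g$ is unchanged when two agents exchange cells that have a preference in common, and
\item[\rm(c)] $\sum_{x\in O^N}g([x,P])=0$ for every $P\in\D^N$.
\end{itemize}
Then $g=0$.
\end{lemma}

\begin{proof}
Multiplying (c) by $\prod_i z^i(P_i)$ and summing over $P$ gives
\begin{equation}\label{eq:multi}
\sum_c g(c)\prod_{i\in N}z^i(c_i)=0\qquad\text{for all } z^1,\dots,z^n\in\mathbb{R}^{\D}.
\end{equation}
Suppose $g\neq0$. We construct vectors that violate \eqref{eq:multi} by the following procedure.

At each moment, some cells have been \emph{processed}, and each processed cell $\gamma$ has a multiplicity $m(\gamma)\geq0$. A \emph{survivor} is a configuration $c$ with $g(c)\neq0$ in which each processed cell $\gamma$ is held by exactly $m(\gamma)$ agents. The \emph{current menu} consists of the objects $a$ for which the multiplicities of the processed cells with label $a$ sum to less than $q_a$. Availability refers to the current menu. We also keep a stack of \emph{tokens}, each token $h$ carrying a preference $t_h\in\D$ and a vector $z_h\in\mathbb{R}^{\D}$.

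\medskip\noindent
\textbf{Start.} No cell is processed. For each available cell, choose a preference $t$ in it and push a token $(t,\delta_t)$.

\medskip\noindent
\textbf{Step.} While the multiplicities sum to less than $n$, let $M$ be the current menu, $h$ the top token, $\gamma$ the available cell containing $t_h$, and $a$ its label.
\begin{itemize}
\item \textsc{Skip.} If $\gamma$ contains the preference of another token on the stack, pop $h$.
\end{itemize}
Otherwise, $h$ \emph{processes} $\gamma$. We set $m(\gamma)$ equal to the smallest number of holders of $\gamma$ in a survivor, and continue in one of two ways.
\begin{itemize}
\item \textsc{Close.} If $a$ remains in the menu, pop $h$.
\item \textsc{Branch.} If $a$ leaves the menu, keep $h$ on the stack. For each cell that has just become available, choose a preference $t'$ in it. Such a cell has $a$ among the objects above its label, so $t'\in\D(a,M)$. Also $t_h\in\D(a,M)$. Take $w$ from Lemma~\ref{lem:graft} for $t_h$ and $t'$, and push a token $(t',z_h+w)$. We call $h$ its \emph{parent}.
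\end{itemize}

\noindent
\textbf{End.} When the multiplicities sum to $n$, pop the remaining tokens one at a time.

\medskip
Note that menus only shrink. Hence an object that is still in the menu lies outside $U(\gamma)$ for every processed cell $\gamma$.

\medskip\noindent
\textsc{Claim 1}: The procedure is well defined, processes each cell at most once, and ends with at least one survivor.

\medskip
We show that, before each step, an available cell is unprocessed if and only if it contains the preference of a token on the stack. This holds at the start. \textsc{Skip} leaves a token in $\gamma$. \textsc{Close} processes $\gamma$ and removes the only token in it. In \textsc{Branch}, the cells with label $a$ cease to be available. The other available cells remain so, keep their tokens, and receive no new ones, since available cells are disjoint. Each newly available cell receives a token. It is unprocessed, because $a$ is ranked above its label and $a$ was in the menu until this step.

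It follows that no cell is processed twice. The choice of $m(\gamma)$ therefore always leaves a survivor, and by (a) the multiplicities never exceed the capacities or sum to more than $n$.

Next, suppose the multiplicities sum to less than $n$. Take a survivor $c=[x,P]$ and order the agents as in Lemma~\ref{lem:order}. Let $i$ be the first agent whose cell is unprocessed. Her predecessors hold processed cells, so no object of $U(c_i)$ is in the menu. Her label $x_i$ is in the menu, for otherwise $x$ would exceed its capacity. Thus $c_i$ is available and unprocessed, and the stack is not empty.

Finally, each step pops a token or shrinks the menu, and tokens are added only when the menu shrinks. So the procedure ends.

\medskip\noindent
\textsc{Claim 2}: Let token $h$ process $\gamma$. Then $z_h(\gamma)=1$, and $z_{h'}(\gamma)=0$ for every token $h'$ that is popped after $h$, whenever $h'$ was created.

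\medskip
By Lemma~\ref{lem:graft}(a) and induction on the order of creation, every token $k$ satisfies
\begin{equation}\label{eq:agree}
z_k(\gamma')=\delta_{t_k}(\gamma')\quad\text{if the label of $\gamma'$ is in the menu just after $k$ is created.}
\end{equation}
Since $t_h\in\gamma$, this gives $z_h(\gamma)=1$.

For $h'$, we again use induction on the order of creation. Suppose $h'$ is created before the step that processes $\gamma$. Then it is on the stack at that step. The step is not a \textsc{Skip}, so $t_{h'}\notin\gamma$, and \eqref{eq:agree} gives $z_{h'}(\gamma)=0$.

Otherwise $h'$ is created by a \textsc{Branch} at that step or later. Let $p$ be its parent and $a$ the object that leaves the menu then. The token $h$ is no longer on the stack at this point, since it would otherwise lie below $h'$ and be popped after it. So $p$ is popped after $h$, and $z_p(\gamma)=0$ by induction. Moreover, $a$ was in the menu when $\gamma$ was selected for processing, so $a\notin U(\gamma)$. Lemma~\ref{lem:graft}(b) now gives $z_{h'}(\gamma)=z_p(\gamma)+w(\gamma)=0$.

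\medskip
Fix a final survivor $c^*$. Every agent holds a processed cell in $c^*$. For each token $h$, let $\Gamma_h$ be the set of cells that it processed, and let $N_h$ be the set of agents who hold these cells in $c^*$. The sets $N_h$, some of which may be empty, partition $N$, and $|N_h|=\sum_{\gamma\in\Gamma_h}m(\gamma)$. Put $z^i=z_h$ for $i\in N_h$.

\medskip\noindent
\textsc{Claim 3}: If $g(c)\prod_i z^i(c_i)\neq0$, then $c$ is a final survivor and, for each token $h$, the agents who hold cells of $\Gamma_h$ in $c$ are exactly those of $N_h$.

\medskip
We follow the procedure, showing that $c$ remains a survivor and that the second assertion holds for every token popped so far.

At a \textsc{Branch}, $c$ has at least $m(\gamma)$ holders of $\gamma$, by the choice of $m(\gamma)$. It has no more, since $m(\gamma)$ holders already exhaust the capacity of $a$. So $c$ remains a survivor.

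Now let a token $h$ be popped, by \textsc{Skip}, by \textsc{Close} or at the end. As $c$ was a survivor before this step, it has at least $m(\gamma)$ holders of each $\gamma\in\Gamma_h$. So at least $|N_h|$ agents hold cells of $\Gamma_h$. If $h'$ was popped earlier, the agents of $N_{h'}$ hold cells of $\Gamma_{h'}$, which is disjoint from $\Gamma_h$. If $h'$ is popped later, no agent of $N_{h'}$ holds a cell of $\Gamma_h$, since by Claim~2 her factor in the product would be zero. Hence the holders are exactly the agents of $N_h$, and each $\gamma\in\Gamma_h$ has exactly $m(\gamma)$ holders. In particular, $c$ remains a survivor. This proves Claim~3.

\medskip
By Claim~3, every nonzero term of \eqref{eq:multi} comes from a configuration $c$ obtained from $c^*$ by permuting cells within the sets $N_h$. All cells of $\Gamma_h$ contain $t_h$, so (b) gives $g(c)=g(c^*)$ for each such $c$. By Claim~2, the corresponding product equals $1$. The left side of \eqref{eq:multi} is therefore a positive multiple of $g(c^*)\neq0$, which is a contradiction.
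\end{proof}

We can now prove that (i) implies (ii). Let $\varphi$ satisfy ex post efficiency, ETE and WPR, and put $\Delta=\varphi-\RP$. Take $S\subseteq N$, possibly empty, and $x_S\in O^S$. For each $i\in S$, take adjacent $P_i,P_i'\in\D$ whose swap does not involve $x_i$. For $Q\in\D^{N\setminus S}$ and $y\in O^{N\setminus S}$, define
\[
G(y,Q)=\sum_{T\subseteq S}(-1)^{|T|}\,\Delta_{(x_S,y)}\big(P_T',P_{S\setminus T},Q\big).
\]
We show by downward induction on $|S|$ that every such function $G$ is zero. The case $S=\emptyset$ is the statement $\varphi=\RP$.

If $S=N$, then $G$ is a single number, and it is zero by WPR of $\varphi$ and $\RP$. Let $S\neq N$. We may assume that $x_S$ respects the capacities, since otherwise $G=0$. Consider the \emph{residual market} with agents $N\setminus S$ and capacities $q_a-|\{i\in S:x_i=a\}|$.

Suppose an agent $j\notin S$ changes $Q_j$ by a swap that does not involve $y_j$. Up to sign, the resulting change in $G(y,Q)$ is a value of a function of the same form for the group $S\cup\{j\}$. It is zero by the induction hypothesis. Moving one agent at a time within her cell, we conclude that $G(y,Q)=g([y,Q])$ for some function $g$ on configurations of the residual market. We check the three conditions of Lemma~\ref{lem:key}.
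\begin{itemize}
\item[(a)] If $G(y,Q)\neq0$, then $(x_S,y)$ has positive probability under $\varphi$ or $\RP$ at some profile extending $Q$. It is efficient at that profile, so $y$ is an efficient allocation of the residual market at $Q$.
\item[(b)] If the cells of $j$ and $k$ have a common preference $t$, evaluate $G$ at a profile with $Q_j=Q_k=t$. By ETE, exchanging $y_j$ and $y_k$ changes no term of $G$.
\item[(c)] We have $\sum_yG(y,Q)=0$. This follows from WPR if $S\neq\emptyset$, and from the fact that probabilities sum to one if $S=\emptyset$.
\end{itemize}
Lemma~\ref{lem:key} gives $G=0$, which completes the induction.

\medskip\noindent
\textbf{Necessity}. Suppose $\D$ is not choice-connected. Then some $\D(a,M)$ with $|M|\geq2$ is the disjoint union of nonempty sets $\D_1$ and $\D_2$ such that no member of $\D_1$ is adjacent to a member of $\D_2$. If $\D$ is minimally rich, take the house allocation market and let $k=|O\setminus M|$. Otherwise take two agents, capacity one on $M$ and zero elsewhere, and let $k=0$. In both cases $n\geq k+2$.

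Define a rule $f$ as the serial dictatorship in the order $1,\dots,n$, with one exception. If the objects left after the first $k$ choices form the menu $M$, and $P_{k+1}\in\D_2$ and $P_{k+2}\in\D_1$, then agent $k+2$ chooses before agent $k+1$. The rule $f$ is efficient.

To verify PR, let agent $i$ make a swap that does not involve $f_i(P)$. For a fixed order, this changes nobody's choice. So it suffices to show that the order is unchanged. The first $k$ choices are unchanged, so the order could change only if they leave the menu $M$, $i\in\{k+1,k+2\}$, and the swap moves her preference into or out of $\D(a,M)$. Here we use that no swap joins $\D_1$ to $\D_2$. Such a swap involves her two best objects in $M$. But she is the first or second to choose from $M$, so $f_i(P)$ is one of these two objects, contrary to assumption.

Thus the symmetrization $\varphi$ of $f$ satisfies ex post efficiency, ETE and PR. Choose a profile at which the exception applies. When $k>0$, one exists by minimal richness. For each assignment of roles, compare $f$ with the unmodified serial dictatorship. When the exception applies, $a$ goes to an agent with a preference in $\D_1$ instead of one with a preference in $\D_2$. Otherwise the allocations agree. So $a$ goes to an agent with a preference in $\D_1$ with strictly higher probability under $\varphi$ than under $\RP$. Hence $\varphi\neq\RP$. This also proves the statement about minimally rich domains.\hfill$\Box$

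\section{Proof of Theorem~\ref{thm:osp}}

Equation~\eqref{eq:WPR} is linear in $\varphi$, so it suffices to consider an OSP rule $f$ together with a game form that implements it. Fix $P$, $S$, $x_S$ and $P_S'$ as in Definition~\ref{def:WPR}. For $i\in S$, let $s_i$ and $s_i'$ be her strategies at $P_i$ and $P_i'$. For $T\subseteq S$, let $\pi_T$ be the play of the game at $(P_T',P_{-T})$, and call $T$ \emph{successful} if $\pi_T$ gives $x_i$ to every $i\in S$. We must show that the signs $(-1)^{|T|}$ of the successful sets sum to zero.

Say that $i\in S$ \emph{separates} at $h$ on $\pi_T$ if $h$ is the first history of $\pi_T$ at which she moves and $s_i(h)\neq s_i'(h)$.

\medskip\noindent
\textsc{Claim}: If $i$ separates at $h$ on $\pi_T$ and receives $x_i$ on $\pi_T$, then $X_i(h,s_i)=X_i(h,s_i')=\{x_i\}$.

\medskip
The history $h$ is consistent with both strategies. Take $u\in X_i(h,s_i)$ and $v\in X_i(h,s_i')$. By obvious dominance, $P_i$ ranks $u$ weakly above $v$, and $P_i'$ ranks $v$ weakly above $u$. So either $u=v$, or $\{u,v\}$ is the swapped pair. Now $x_i$ lies in one of the two sets and is not involved in the swap. Hence the other set is $\{x_i\}$, and then so is the first. This proves the claim.

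\medskip
For each $T$, define an agent $i(T)\in S$ as follows. If some member of $S$ never separates on $\pi_T$, let $i(T)$ be the one with the smallest index. Otherwise let $i(T)$ be the last to separate. Let $T^*$ be obtained from $T$ by adding or removing $i(T)$.

In the first case, $\pi_{T^*}=\pi_T$. In the second, the two plays coincide up to the history at which $i(T)$ separates, so each member of $S$ separates at the same history on both. In either case $i(T^*)=i(T)$. Thus $T\mapsto T^*$ pairs the subsets of $S$, and paired sets have opposite signs.

It remains to show that $T^*$ is successful whenever $T$ is. In the first case this is immediate. In the second, $\pi_{T^*}$ passes through the history at which any given $j\in S$ separates on $\pi_T$, and $j$ follows $s_j$ or $s_j'$. By the claim, she receives $x_j$.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:equivalence}}

Random priority has all the properties in (i). Both OSP and probabilistic monotonicity imply WPR, by Theorem~\ref{thm:osp} and Section~\ref{sec:axioms}. So (i) follows from Theorem~\ref{thm:domain}.

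For (ii), the symmetrization of an efficient rule $f$ is ex post efficient and satisfies ETE. By Theorem~\ref{thm:domain}, it suffices to show that $f$ satisfies WPR. If $f$ is OSP, this is Theorem~\ref{thm:osp}. Let $f$ be strategy-proof and non-bossy, and let $P_i'$ be adjacent to $P_i$ by a swap that does not involve $u=f_i(P)$. Put $v=f_i(P_i',P_{-i})$. If $v\neq u$, strategy-proofness implies that $P_i$ and $P_i'$ disagree on $\{u,v\}$, so the swap involves $u$. Hence $v=u$, and non-bossiness gives $f(P_i',P_{-i})=f(P)$. The same argument applies with $P_i$ and $P_i'$ interchanged, so $f$ satisfies PR, and hence WPR.\hfill$\Box$

\section{Proof of Proposition~\ref{prop:domains}}

Suppose $t,t'\in\D(a,M)$ are joined by a path in $\D$ that swaps no pair twice. Such a path never swaps a pair on which $t$ and $t'$ agree, so it stays in $\D(a,M)$. It therefore suffices to find such a path between any two preferences in each domain.

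For (i) and (ii), the domain consists of all preferences whose top segments belong to a family $\mathcal{F}$ of sets that is closed under intersection. In (i), $\mathcal{F}$ is the family of upper sets of the partial order. In (ii), it is the family of connected subsets of the line or tree, including the empty set.

Let $t\neq t'$ be in the domain, and let $k$ be the last position at which they differ. Let $b$ be the $k$th object of $t'$. It occupies a position $j<k$ in $t$. Swap $b$ with the object immediately below it in $t$. That object is among the top $k-1$ of $t'$, so the swap removes one disagreement with $t'$. Only the top segment of length $j$ changes. The new segment is the intersection of the top $j+1$ objects of $t$ with the top $k-1$ objects of $t'$, so it belongs to $\mathcal{F}$. Repeating this step gives the required path.

Part (iii) follows from (ii) by reversing all preferences, and in (iv) the sequence itself provides the paths.

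For (v), we use the line-segment argument familiar from \citet{C2012}. Take ideal points that induce $t$ and $t'$. Two distinct bisectors meet in a set of codimension at least two, if at all. After a small perturbation of the second point, the segment between the two points avoids all these intersections. It then crosses the bisectors one at a time, and each at most once. Every crossing is a swap between adjacent preferences.\hfill$\Box$

\section{Details of Example~\ref{ex:five}}\label{app:example}

We restate the game of \citet{LZ2025}, which implements the Crawler on this domain. A \emph{round} for role $i$ on $\{o,o_3\}$ runs as follows. Role $i$ either takes $o$, leaving $o_3$ to role 3, or passes. After a pass, role 3 picks one of the two objects and role $i$ receives the other.

Role 1 begins by taking $o_1$ or passing. If she takes it, a round for role 2 on $\{o_2,o_3\}$ follows. If she passes, role 2 takes $o_1$, takes $o_2$, or passes. If role 2 takes an object, a round for role 1 on the other two follows. If both pass, role 3 takes any object, and role 2 receives the remaining object with the higher index.

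Each agent takes her favorite remaining object when it is offered, and passes otherwise. Taking a favorite is obviously dominant, so we only check the passes. An agent who passes in a round prefers $o_3$ to $o$, and ends with one of them. If role 1 passes at the start, her preference is $213$, $231$ or $321$. She then prefers $o_2$ to $o_1$, and she receives $o_3$ only after passing in a round, which she does only if she prefers $o_3$ to $o_1$. If role 2 declines both $o_1$ and $o_2$, her preference is $321$, and she receives $o_2$ or $o_3$. So the rule is OSP. It is efficient because agents leave one at a time, each with her favorite remaining object.

Let agents $A$, $B$ and $C$ have preferences $321$, $132$ and $123$. The table gives the object of $A$ for each ordering of the agents.
\begin{center}
\begin{tabular}{l|cccccc}
\hline\hline
Agents in roles $1,2,3$ & $ABC$ & $ACB$ & $BAC$ & $BCA$ & $CAB$ & $CBA$\\ \hline
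Serial dictatorship & $o_3$ & $o_3$ & $o_3$ & $o_3$ & $o_3$ & $o_2$\\
Crawler & $o_3$ & $o_2$ & $o_3$ & $o_3$ & $o_2$ & $o_3$\\ \hline\hline
\end{tabular}
\end{center}
The probabilities that $A$ receives $o_3$ are therefore $5/6$ and $2/3$.

\end{document}
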